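\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\Flags}{\mathsf{Flags}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lp}{\texttt{(}}
\newcommand{\rp}{\texttt{)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
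\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A quantum Littlewood--Richardson rule]{A quantum Littlewood--Richardson rule for $321$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structure constants of the equivariant quantum cohomology of the flag variety are Gromov--Witten invariants. They are known to be positive, and it is a long-standing problem to find a combinatorial rule that shows this. We solve the problem, in every degree, for the products $\sigma_u\star\sigma_v$ in which $u$ and $v$ avoid the pattern $321$. These include the product of any two Grassmannian or inverse Grassmannian classes.

Wyser and Pechenik--Weigandt compute the classical product of two inverse Grassmannian classes by identifying it with a single orbit closure, indexed by a clan. We show that the same happens for each coefficient of the quantum product. As a result, the quantum product of two $321$-avoiding classes is a sum of classical products, indexed by ways to reverse parentheses in a word. Linear relations among backstable clans then turn this identity into a count of paths.
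\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Flags_n$ be the variety of \newword{complete flags} $F_1\subset\dots\subset F_n=\CC^n$, with its action of the diagonal torus $\sT$. The equivariant quantum cohomology ring of $\Flags_n$ is free over $\ZZ[t_1,\dots,t_n,q_1,\dots,q_{n-1}]$ on the \emph{Schubert classes} $\sigma_w$ for $w\in S_n$. Its product is
\[
\sigma_u\star\sigma_v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\sigma_w,
\]
where $d$ ranges over $\ZZ_{\ge0}^{n-1}$. At $t=0$, the \emph{Gromov--Witten invariant} $N_{u,v}^{w,d}$ counts rational curves of degree $d$ through three Schubert varieties. In general, it is a polynomial in the differences $t_{i+1}-t_i$ with nonnegative coefficients \cite{Mih}. Finding a positive combinatorial rule for these invariants has been a central problem of quantum Schubert calculus since the work of Fomin, Gelfand and Postnikov \cite{FGP}.

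Few cases are known. There are quantum Monk and Pieri rules \cite{FGP,Pos99}, a rule for hooks \cite{MPP}, and rules for some families arising from $k$-Schur functions \cite{MS,BMPS}. The invariants of a Grassmannian are classical structure constants of two-step flag varieties \cite{BKT,BM}, and so they are counted by puzzles \cite{BKPT,Buch15}. For $\Flags_n$, Leung and Li \cite{LL} reduce the invariants with $u$ Grassmannian to classical structure constants, although no positive rule is known for those constants in general. To our knowledge, there has been no positive rule even for the quantum product of two arbitrary Grassmannian classes in $\Flags_n$.

We give a rule for $N_{u,v}^{w,d}$ whenever $u$ and $v$ are \newword{$321$-avoiding}, that is, have no decreasing subsequence of length three. Both $w$ and $d$ are arbitrary. Grassmannian permutations and their inverses avoid $321$.

Our starting point is the classical product of two inverse Grassmannian classes. Wyser \cite{Wys13}, using work of Brion \cite{Bri01}, observed that under suitable hypotheses this product is the class of one orbit closure of a two-block Levi subgroup. He deduced a multiplicity-free rule in terms of \emph{clans}. Pechenik and Weigandt \cite{PW} removed the hypotheses by passing to \emph{backstable} clans, and used linear relations to move one factor one step down in weak order. Chen, Fan, Xiong and Yao \cite{CFXY} recently gave an equivariant rule. They also used the Cauchy formula to obtain a nonequivariant rule in which one factor is $321$-avoiding. All of these results concern degree $d=0$. We apply the orbit idea to the space of rational curves instead. Whenever this space contributes to the product, it has a dense orbit, and we can write down a curve in that orbit.

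A $321$-avoiding permutation is encoded by two sets $I,I_0\subseteq[n]$ of equal size, and we write its Schubert class as $\sigma_{I/I_0}$. Two sets $I,J$ determine a word in the letters $\lp,\rp,+,-$. Certain degrees $d$, called \emph{admissible}, record ways to reverse some of the parentheses in this word. The new word corresponds to sets $I^d,J^d$. The definitions are in Section~\ref{sec:background}. Our first theorem expresses the quantum product through the cup product.

\begin{theorem}\label{thm:one}
Let $u=u_{I/I_0}$ and $v=u_{J/J_0}$ be $321$-avoiding permutations in $S_n$. In the equivariant quantum cohomology of $\Flags_n$,
\[
\sigma_u\star\sigma_v=\sum_{d}q^d\;\sigma_{I^d/I_0}\cdot\sigma_{J^d/J_0},
\]
where the sum is over the degrees $d$ that are admissible for $(I,J)$.
\end{theorem}

Examples~\ref{ex:3142} and~\ref{ex:2413} show the theorem in use.

Our second theorem is the rule itself. Two sets $I,J$ also determine a noncrossing backstable clan $\gamma_{I,J}$. Backstable clans have a codimension $\cd$ and carry an action of the $0$-Hecke elements $T_w$. We make them the vertices of an acyclic directed graph, in which each edge has weight $1$ or $t_c-t_b$ with $b<c$. Let $\wt(\delta\to\gamma)$ be the total weight of the directed paths from $\delta$ to $\gamma$.

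\begin{theorem}\label{thm:two}
Let $u=u_{I/I_0}$ and $v=u_{J/J_0}$ be $321$-avoiding permutations in $S_n$, and let $w\in S_n$. If $d$ is admissible for $(I,J)$ and $\cd(T_w\gamma_{I^d,J^d})=\cd(\gamma_{I^d,J^d})-\ell(w)$, then
\[
N_{u,v}^{w,d}=\wt\bigl(T_w\gamma_{I^d,J^d}\to\gamma_{I_0,J_0}\bigr).
\]
Otherwise, $N_{u,v}^{w,d}=0$.
\end{theorem}

In particular, each nonequivariant invariant is a number of paths. Example~\ref{ex:two} computes an invariant equal to $2$. For two inverse Grassmannian classes, the nonequivariant quantum product is multiplicity-free (Corollary~\ref{cor:inverse}). The rule passes to all partial flag varieties of type $A$, where it covers every product in a Grassmannian (Corollary~\ref{cor:partial}). At $t=0$ it also extends to all cyclic shifts of $321$-avoiding permutations (Corollary~\ref{cor:shift}). For unrestricted $u$ and $v$, the problem remains open.

The sections are arranged as follows. Section~\ref{sec:background} fixes notation and defines the objects in the two theorems. Section~\ref{sec:proofone} proves Theorem~\ref{thm:one}. Section~\ref{sec:relations} establishes the linear relations among clans that underlie our graph. Section~\ref{sec:prooftwo} proves Theorem~\ref{thm:two} and draws its consequences.

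\section{Preliminaries}\label{sec:background}

\subsection{Permutations}
Let $[n]=\{1,\dots,n\}$, let $s_i$ be the simple transpositions, and let $\ell$ be Coxeter length. A factorization $w=zu$ is \newword{reduced} if $\ell(w)=\ell(z)+\ell(u)$.

For a $k$-element set $I\subseteq[n]$, put
\[
r_i(I)=|I\cap[i]|\qquad\text{and}\qquad\|I\|=\sum_{i\in I}i-\binom{k+1}{2}.
\]
If $|I'|=|I|$, then
\begin{equation}\label{eq:norm}
\|I\|-\|I'\|=\sum_{i=1}^{n-1}\bigl(r_i(I')-r_i(I)\bigr).
\end{equation}
We write $I'\le I$ if $|I'|=|I|$ and $r_i(I')\ge r_i(I)$ for all $i$.

Let $u_I\in S_n$ be the permutation that maps $I$ onto $[k]$ and is increasing on $I$ and on its complement. It has length $\|I\|$. The permutations $u_I$ are the \newword{inverse Grassmannian} permutations. For $I_0\le I$, set $u_{I/I_0}=u_{I_0}^{-1}u_I$. The reduced factorizations of $u_I$ are exactly $u_{I_0}\cdot u_{I/I_0}$ for $I_0\le I$.

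The permutations $u_{I/I_0}$ are precisely the $321$-avoiding ones (see \cite{BJS}). Given a $321$-avoiding $u$, one may take $I=\{i:u(i)\le i\}$ and $I_0=u(I)$. Our theorems hold for every presentation of $u$ and $v$ in this form.

\subsection{Schubert polynomials and quantum products}
Let $\partial_i$ be the divided difference operator in $x_i,x_{i+1}$. For a reduced expression $w=s_{i_1}\cdots s_{i_r}$, let $\partial_w=\partial_{i_1}\cdots\partial_{i_r}$. The \newword{double Schubert polynomials} are defined by $\fS_{w_0}(x;t)=\prod_{i+j\le n}(x_i-t_j)$ for the longest $w_0\in S_n$, and by $\fS_{ws_i}=\partial_i\fS_w$ when $\ell(ws_i)<\ell(w)$. We need three standard facts \cite{Mac}.

First, every polynomial $g$ in the $x$ variables satisfies the interpolation formula
\begin{equation}\label{eq:interp}
g=\sum_w(\partial_wg)|_{x=t}\;\fS_w(x;t),
\end{equation}
with $w$ ranging over all finitely supported permutations.

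Second, the Cauchy formula says that $\fS_w(x;y)=\sum\fS_z(t;y)\fS_u(x;t)$, summed over the reduced factorizations $w=zu$. Abbreviating $\fS_{u_I}$ to $\fS_I$, we get
\begin{equation}\label{eq:cauchy}
\fS_I(x;y)=\sum_{I_0\le I}\fS_{I_0}(t;y)\,\fS_{u_{I/I_0}}(x;t).
\end{equation}
For $|I_0|=k$, the polynomials $\fS_{I_0}(t;y)$ are, up to sign, factorial Schur polynomials in $y_1,\dots,y_k$. They are linearly independent over $\ZZ[t]$.

Third, we may \newword{backstabilize}: index permutations and variables starting at $1-m$ instead of $1$, and let $S_n$ fix the new points. Setting $x_i=t_i$ for all $i\le0$ returns the original polynomial $\fS_w(x;t)$ when $w$ fixes the new points, and gives $0$ otherwise. Hence backstabilization does not change the coefficient of $\fS_w(x;t)$ in $\fS_u(x;t)\fS_v(x;t)$ for $u,v,w\in S_n$.

On $\Flags_n$, let $L_i=F_i/F_{i-1}$ and $x_i=c_1(L_i^\vee)$. Let $E$ be the standard flag, and let $t_i$ be the restriction of $x_i$ to $E$. The \newword{Schubert class} $\sigma_w\in H^*_{\sT}(\Flags_n)$ is represented by $\fS_w(x;t)$. We set $\sigma_{I/I_0}=\sigma_{u_{I/I_0}}$ if $I_0\le I$, and $\sigma_{I/I_0}=0$ otherwise.

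A map $f:\PP^1\to\Flags_n$ has \newword{degree} $d=(d_1,\dots,d_{n-1})$ if $\deg f^*F_i=-d_i$. Put $|d|=\sum d_i$ and $d_0=d_n=0$. Let $\overline M_d$ be the space of stable genus zero maps of degree $d$ with three marked points. It is an irreducible projective variety of dimension $\dim\Flags_n+2|d|$ \cite{FP,Tho}. It has a dense open subset consisting of the maps $f:\PP^1\to\Flags_n$, on which the evaluation maps $\ev_1,\ev_2,\ev_3$ are $f(0),f(\infty),f(1)$. The \newword{equivariant quantum product} \cite{Kim,Mih} is
\[
\sigma_u\star\sigma_v=\sum_dq^d\,(\ev_3)_*\bigl(\ev_1^*\sigma_u\cdot\ev_2^*\sigma_v\bigr).
\]
Its $d=0$ term is the cup product $\sigma_u\cdot\sigma_v$.

\subsection{Words and admissible degrees}
The \newword{word} of two sets $I,J\subseteq[n]$ has $i$th letter
\[
\lp\ \text{ if } i\in I\cap J,\qquad \rp\ \text{ if } i\notin I\cup J,\qquad +\ \text{ if } i\in I\setminus J,\qquad -\ \text{ if } i\in J\setminus I.
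\]
We match its parentheses in the usual way, ignoring the signs. Some parentheses may remain unmatched.

A degree $d$ is \newword{admissible} for $(I,J)$ if the following conditions hold.
\begin{enumerate}
\item Each difference $d_i-d_{i-1}$ lies in $\{-1,0,1\}$. It equals $1$ only at letters $\rp$, and it equals $-1$ only at letters $\lp$.
\item After reversing every parenthesis at which $d_i\ne d_{i-1}$, each reversed parenthesis is matched with another reversed parenthesis.
\end{enumerate}
In this case, $I^d$ and $J^d$ denote the sets whose word is the new word. Equivalently,
\[
r_i(I^d)=r_i(I)+d_i\qquad\text{and}\qquad r_i(J^d)=r_i(J)+d_i .
\]

\subsection{Backstable clans}\label{sec:clans}
A \newword{clan} on an interval of integers is a set of \newword{arcs} $(i,j)$, with $i<j$ and no common endpoints, together with a sign $+$ or $-$ at each remaining point \cite{MO,Yam}. Arcs $(a,c)$ and $(b,e)$ with $a<b<c<e$ form a \newword{crossing}, whose \newword{overlap} is the interval $[b,c]$. An arc $(i,j)$ \newword{encloses} $[b,c]$ if $i<b$ and $c<j$.

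We use the backstable clans of \cite{PW}, in the following restricted form. A \newword{backstable clan} is a clan $\gamma$ on $\ZZ$ in which every $i\le0$ is the left end of an arc, every $i>n$ is the right end of an arc, and the overlap of every crossing lies in $[n]$. Reading left ends as $\lp$ and right ends as $\rp$, the positions $1,\dots,n$ spell the word of two sets $I,J$. The \newword{codimension} of $\gamma$ is
\[
\cd(\gamma)=\|I\|+\|J\|+\#\{\text{crossings of }\gamma\}.
\]
Matching parentheses on all of $\ZZ$ gives the unique backstable clan $\gamma_{I,J}$ that has this word and no crossings.

If $|I|=k$ and $|J|=l$, then for each $m\ge n$ the clan $\gamma$ restricts to a clan on $[1-m,k+l+m]$. Outside this interval, it joins $i$ to $k+l+1-i$.

The \newword{$0$-Hecke generator} $T_i$ acts as follows. If $i$ and $i+1$ carry opposite signs, it replaces them by the arc $(i,i+1)$. Otherwise, it interchanges the contents of positions $i$ and $i+1$ if this lowers the codimension, and does nothing if not. Each nontrivial action lowers the codimension by exactly $1$. The $T_i$ satisfy the braid relations \cite{Wys13}, so for a reduced expression $w=s_{i_1}\cdots s_{i_r}$ we may set $T_w=T_{i_1}\cdots T_{i_r}$.

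The condition on overlaps says exactly that $T_i\gamma=\gamma$ for all $i<0$ and all $i>n$. These generators commute with $T_w$ for $w\in S_n$, so such $T_w$ preserve the set of backstable clans.

A \newword{degeneration} of an arc $(b,c)$ is one of the following operations.
\begin{itemize}
\item[(D1)] Delete the arc and put opposite signs at $b$ and $c$, in either order.
\item[(D2)] Choose a sign at some $i$ with $b<i<c$. Replace the arc by $(b,i)$ and move the sign to $c$, or replace it by $(i,c)$ and move the sign to $b$.
\item[(D3)] Choose opposite signs at some $i,j$ with $b<i<j<c$. Replace them and the arc by $(b,i)$ and $(j,c)$.
\item[(D4)] Choose an arc that crosses $(b,c)$. Replace the two arcs by the two side-by-side arcs on the same four points.
\item[(D5)] Choose an arc nested inside or outside $(b,c)$. Replace the two arcs by the two crossing arcs on the same four points.
\end{itemize}

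Suppose that a backstable clan $\delta$ has a crossing. Among the crossings with longest overlap, let $(a,c),(b,e)$ be the one whose overlap $[b,c]$ is leftmost. Let $\delta^\circ$ be the clan obtained by replacing these two arcs by $(a,e)$ and $(b,c)$. A \newword{child} of $\delta$ is a clan, other than $\delta$, that has the same codimension as $\delta$ and is obtained from $\delta^\circ$ by a degeneration of $(b,c)$.

The \newword{transition graph} has an edge of weight $1$ from $\delta$ to each of its children, and an edge of weight $t_c-t_b$ from $\delta$ to $\delta^\circ$. Clans without crossings have no outgoing edges. We prove in Section~\ref{sec:relations} that the edges lead to backstable clans and that the graph is acyclic. The weight of a path is the product of its edge weights, and $\wt(\delta\to\gamma)$ is the sum of the weights of the paths from $\delta$ to $\gamma$.

\section{Discussion and proof of \texorpdfstring{Theorem~\ref{thm:one}}{Theorem 1.1}}\label{sec:proofone}

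Let $V=\CC^n$ and $G=\GL(V)$. Let $\Gr^k$ be the Grassmannian of subspaces of codimension $k$. For $A\in\Gr^k$ and a flag $F$, let $r_i(A,F)$ be the rank of $F_i\to V/A$. The \newword{jump set} of $(A,F)$ is the $k$-element set $I$ with $r_i(I)=r_i(A,F)$ for all $i$.

The pairs with jump set $I$ form a $G$-orbit of codimension $\|I\|$ in $\Gr^k\times\Flags_n$. Its closure $C_I$ is given by $r_i(A,F)\le r_i(I)$ for all $i$. The projection $C_I\to\Flags_n$ is Zariski-locally trivial, and its fiber is a Schubert variety of $\Gr^k$. Let $y_1,\dots,y_k$ be the Chern roots of $(V/A)^\vee$. By \cite{Ful}, the equivariant class of $C_I$ is $\fS_I(x;y)$. So \eqref{eq:cauchy} gives
\begin{equation}\label{eq:kunneth}
[C_I]=\sum_{I_0}\fS_{I_0}(t;y)\,\sigma_{I/I_0}.
\end{equation}
The classes $\fS_{I_0}(t;y)$ form the Schubert basis of $H^*_{\sT}(\Gr^k)$.

Fix $I$ and $J$, of sizes $k$ and $l$. We write $(A,B,F)$ for a point of $\Gr^k\times\Gr^l\times\Flags_n$, and $y'$ for the Chern roots of $(V/B)^\vee$. Let
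\[
R_{I,J}=\{(A,B,F):(A,F)\in C_I\text{ and }(B,F)\in C_J\}.
\]
This is an irreducible variety of codimension $\|I\|+\|J\|$, and its class is $[C_I][C_J]$.

The first lemma is a form of Wyser's observation \cite{Wys13}. We prove it directly because we need it without any hypothesis on $I$ and $J$. Let $e_1,\dots,e_n$ be the standard basis of $V$. For $j\notin J$, put $b_j=e_{\bar\jmath}+e_j$ if the $j$th letter of the word of $I,J$ is a parenthesis matched with the letter in position $\bar\jmath$. Otherwise, put $b_j=e_j$. Define
\[
A_{I,J}=\langle e_j:j\notin I\rangle\qquad\text{and}\qquad B_{I,J}=\langle b_j:j\notin J\rangle .
\]

\begin{lemma}\label{lem:dense}
The $G$-orbit of $(A_{I,J},B_{I,J},E)$ is dense in $R_{I,J}$.
\end{lemma}

\begin{proof}
Write $A=A_{I,J}$ and $B=B_{I,J}$. Their jump sets with respect to $E$ are $I$ and $J$. It suffices to show that the stabilizer of $(A,E)$ has an open orbit through $B$ in the Schubert cell of $B$.

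The tangent space to this cell in $\Hom(B,V/B)$ has a basis $\phi_{ij}$, indexed by $i<j$ with $i\in J$ and $j\notin J$. Here $\phi_{ij}$ sends $b_j$ to $e_i$ and kills the other basis vectors of $B$. The Lie algebra of the stabilizer contains the matrix unit $\epsilon_{ij}:e_j\mapsto e_i$ for each $i\le j$, unless $i\in I$ and $j\notin I$. We show that each $\phi_{ij}$ is induced by this Lie algebra.

If $i\notin I$ or $j\in I$, then $\epsilon_{ij}$ induces $\phi_{ij}$. Otherwise, the letters in positions $i$ and $j$ are $\lp$ and $\rp$. If $j$ is matched and $i\le\bar\jmath$, then $\epsilon_{i\bar\jmath}$ induces $\phi_{ij}$. In the remaining case, $i$ is matched with some $i'<j$. Then $e_{i'}\equiv-e_i$ modulo $B$, so $\epsilon_{i'j}$ induces $-\phi_{ij}$.
\end{proof}

The next bound is a variant of the kernel and span estimates of Buch \cite{Buch03}.

\begin{lemma}\label{lem:bound}
If $f:\PP^1\to\Flags_n$ has degree $d$, then $r_i(A,f(z'))\le r_i(A,f(z))+d_i$ for all $z,z'\in\PP^1$.
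\end{lemma}

\begin{proof}
Let $\mathcal I$ be the image of $f^*F_i\to(V/A)\otimes\mathcal O$, and let $r$ be its rank. Then $r\ge r_i(A,f(z'))$. The kernel is a subsheaf of a trivial bundle, so it has degree at most $0$. Hence $\deg\mathcal I\ge-d_i$. The nonzero map $\bigwedge^r\mathcal I\to\bigwedge^r(V/A)\otimes\mathcal O$ vanishes at $z$ to order at least $r-r_i(A,f(z))$. Therefore $r-r_i(A,f(z))\le-\deg\mathcal I\le d_i$.
\end{proof}

Now fix a degree $d$, and define
\[
Z=\{(A,B,f)\in\Gr^k\times\Gr^l\times\overline M_d:(A,\ev_1f)\in C_I\text{ and }(B,\ev_2f)\in C_J\}.
\]
This is a Zariski-locally trivial fibration over $\overline M_d$ whose fiber is a product of two Schubert varieties. Hence $Z$ is irreducible, its class is $\ev_1^*[C_I]\cdot\ev_2^*[C_J]$, and
\begin{equation}\label{eq:dimZ}
\dim Z=\dim R_{I,J}+2|d|.
\end{equation}
Let $\pi:Z\to\Gr^k\times\Gr^l\times\Flags_n$ be the $G$-equivariant map $(A,B,f)\mapsto(A,B,\ev_3f)$.

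\begin{proposition}\label{prop:curves}
If $d$ is admissible for $(I,J)$, then $\pi$ maps $Z$ birationally onto $R_{I^d,J^d}$. Otherwise, $\dim\pi(Z)<\dim Z$.
\end{proposition}

\begin{proof}
Suppose first that $\dim\pi(Z)=\dim Z$. At a general point of $Z$, the domain of $f$ is $\PP^1$. Let $I'$ and $J'$ be the jump sets of $(A,f(1))$ and $(B,f(1))$ at such a point, so that $\pi(Z)\subseteq R_{I',J'}$. By Lemma~\ref{lem:bound},
\begin{equation}\label{eq:ranks}
r_i(I')\le r_i(I)+d_i\qquad\text{and}\qquad r_i(J')\le r_i(J)+d_i .
\end{equation}
By \eqref{eq:norm} and \eqref{eq:dimZ}, it follows that $\dim R_{I',J'}\le\dim Z$, with equality only if all the inequalities \eqref{eq:ranks} are equalities. So they are all equalities, and $\pi(Z)=R_{I',J'}$. Comparing consecutive values of $i$ gives condition (1) of admissibility. It also shows that the word of $I',J'$ is obtained by the corresponding reversals.

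Let $p=(A_{I',J'},B_{I',J'},E)$, and let $H\subseteq G$ be its stabilizer. The group $H$ is connected, since it is the group of units in the algebra of endomorphisms that preserve the two subspaces and the flag. By Lemma~\ref{lem:dense}, the set $\pi^{-1}(Gp)=G\times^H\pi^{-1}(p)$ is open and dense in $Z$. So the fiber $\pi^{-1}(p)$ is finite, and $H$ fixes each of its points. Since $Z$ is irreducible, the fiber is a single point. Thus $\pi$ is birational onto $R_{I',J'}$.

This point has a dense orbit in $Z$, so it is given by a map $f:\PP^1\to\Flags_n$. We have $f(1)=E$, and $H$ fixes every flag $f(z)$. Let $S\subseteq H$ be the torus of diagonal matrices whose entries agree on each matched pair $(i,j)$ in the word of $I',J'$. Its weight spaces in $V$ are the planes $\langle e_i,e_j\rangle$ for the matched pairs, and the remaining coordinate lines.

Each subspace of $f(z)$ is the direct sum of its intersections with these weight spaces. The dimensions of these intersections do not depend on $z$, so they agree with those for $E$. Therefore $f$ is determined by one map $\PP^1\to\PP\langle e_i,e_j\rangle$ for each matched pair. If this map has degree $m_{ij}$, then
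\[
d_h=\sum_{i\le h<j}m_{ij}.
\]
So $d_h-d_{h-1}$ equals $m_{ij}$ at $h=i$, equals $-m_{ij}$ at $h=j$, and vanishes at positions that are not matched. This is condition (2). Hence $d$ is admissible and $(I',J')=(I^d,J^d)$.

Conversely, suppose that $d$ is admissible. Put $A=A_{I^d,J^d}$ and $B=B_{I^d,J^d}$. Define a curve $f$ by modifying the standard flag in the plane $\langle e_i,e_j\rangle$ of each reversed matched pair $(i,j)$. There, we replace the line $\langle e_i\rangle$ by
\[
\bigl\langle z\,e_i+(z-1)\,e_j\bigr\rangle .
\]
The curve $f$ has degree $d$, and $f(1)=E$. At $z=0$ the moving line is $\langle e_j\rangle\subseteq A$, and at $z=\infty$ it is $\langle e_i+e_j\rangle\subseteq B$. Both $A$ and $B$ are direct sums of their intersections with the weight spaces of $S$. It follows that $(A,f(0))$ has jump set $I$ and that $(B,f(\infty))$ has jump set $J$.

Thus $(A,B,f)\in Z$, and Lemma~\ref{lem:dense} gives $\pi(Z)\supseteq R_{I^d,J^d}$. The latter variety has the same dimension as $Z$, by \eqref{eq:norm} and \eqref{eq:dimZ}. So the first part of the proof applies.
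\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By \eqref{eq:kunneth} and the projection formula,
\[
\pi_*[Z]=\sum_{I_0,J_0}\fS_{I_0}(t;y)\,\fS_{J_0}(t;y')\;(\ev_3)_*\bigl(\ev_1^*\sigma_{I/I_0}\cdot\ev_2^*\sigma_{J/J_0}\bigr).
\]
By Proposition~\ref{prop:curves}, this class is zero unless $d$ is admissible. In that case it equals
\[
[R_{I^d,J^d}]=\sum_{I_0,J_0}\fS_{I_0}(t;y)\,\fS_{J_0}(t;y')\;\sigma_{I^d/I_0}\cdot\sigma_{J^d/J_0}.
\]
The products $\fS_{I_0}(t;y)\fS_{J_0}(t;y')$ form a basis of $H^*_{\sT}(\Gr^k\times\Gr^l)$. Comparing coefficients proves the theorem.
\end{proof}

We set $t=0$ in the next two examples.

\begin{example}\label{ex:3142}
Let $u=v=3142$, with $I=J=\{2,4\}$ and $I_0=J_0=\{1,2\}$. The word is \texttt{)()(}. The admissible degrees are as follows.
\[
\begin{array}{c|ccccc}
d&(0,0,0)&(1,0,0)&(0,0,1)&(1,0,1)&(1,1,1)\\ \hline
\text{new word}&\texttt{)()(}&\texttt{())(}&\texttt{)(()}&\texttt{()()}&\texttt{(())}\\
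u_{I^d/I_0}&3142&1342&3124&1324&1234
\end{array}
\]
The first three classes have cup square zero in $\Flags_4$. Hence
\[
\sigma_{3142}\star\sigma_{3142}=q_1q_3\,(\sigma_{1423}+\sigma_{2314})+q_1q_2q_3 .
\]
\end{example}

\begin{example}\label{ex:2413}
Let $u=v=2413$, with $I=J=\{3,4\}$ and $I_0=J_0=\{1,3\}$. The word is \texttt{))((}. The degree $(1,1,0)$ is not admissible: it produces \texttt{())(}, in which the reversed first letter is matched with the unreversed second letter. The admissible degrees are $(0,0,0)$, $(0,1,0)$ and $(1,2,1)$. The first contributes $\sigma_{2413}\cdot\sigma_{2413}=0$. The last contributes $0$ because $I_0\not\le\{1,2\}$. So
\[
\sigma_{2413}\star\sigma_{2413}=q_2\,\sigma_{2143}\cdot\sigma_{2143}=q_2\,(\sigma_{4132}+\sigma_{3241}).
\]
\end{example}

\section{Linear relations among classes of clans}\label{sec:relations}

To obtain Theorem~\ref{thm:two}, we must expand the cup products in Theorem~\ref{thm:one}. Divided differences carry a noncrossing clan to clans with crossings. In this section, we find linear relations that remove those crossings again. The method is modeled on the transition equation of Lascoux and Sch\"utzenberger \cite{LS} and on its analogue for involutions \cite{HMP}.

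\subsection{Orbit closures}
Let $V=A\oplus B$, and let $\sK=\GL(A)\times\GL(B)$. We index the flags in $V$ by an interval of $\dim V$ consecutive integers. Let $\gamma$ be a clan on this interval. Define $O_\gamma$ to be the set of flags $F$ for which there is a basis $(e_i)$ of $V$ with the following properties:
\begin{itemize}
\item $F_i=\langle e_h:h\le i\rangle$;
\item $A$ is spanned by the $e_j$ for which $j$ is a right end or has sign $-$;
\item $B$ is spanned by the $e_j$ for which $j$ has sign $+$, and the $e_i+e_j$ for the arcs $(i,j)$.
\end{itemize}
We consider only clans for which these spanning sets have sizes $\dim A$ and $\dim B$. Let $Y_\gamma$ be the closure of $O_\gamma$, with class $[Y_\gamma]$ in $\sK$-equivariant cohomology. The codimension $\cd$ and the operators $T_i$ are defined as in Section~\ref{sec:clans}, after shifting the interval to start at $1$.

We use the following known results.

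\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite{MO,Yam} The sets $O_\gamma$ are the $\sK$-orbits on the flag variety of $V$, and $O_\gamma$ has codimension $\cd(\gamma)$.
\item[(b)] \cite{Wys13,WY} The variety $Y_\gamma$ is a union of fibers of the map that forgets $F_i$ if and only if $T_i\gamma=\gamma$. In that case $\partial_i[Y_\gamma]=0$. Otherwise, $\partial_i[Y_\gamma]=[Y_{T_i\gamma}]$.
\item[(c)] \cite{Wys16} We have $Y_{\gamma'}\subseteq Y_\gamma$ if and only if $\gamma'$ is obtained from $\gamma$ by a sequence of degenerations of arcs.
\item[(d)] \cite{Bri03} Each $Y_\gamma$ is normal.
\end{enumerate}
\end{theorem}

Part (d) is Brion's theorem that multiplicity-free subvarieties of flag varieties are normal. It applies by part (b).

\subsection{The divisor of an arc}
Let $\rho_{b,c}(\gamma)$ be the number of arcs of $\gamma$ that enclose $[b,c]$.

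\begin{proposition}\label{prop:divisor}
For each arc $(b,c)$ of a clan $\gamma$, there is a $\sK$-invariant rational section $g_{bc}$ of $\Hom(L_b,L_c)$ on $Y_\gamma$ that is regular and nowhere zero on $O_\gamma$. It depends only on $F_{b-1},F_b,F_{c-1},F_c$. Its order $m_{bc}$ along a divisor $Y_{\gamma'}\subset Y_\gamma$ satisfies the following.
\begin{enumerate}
\item[(a)] If $(b,c)$ is an arc of $\gamma'$, then $m_{bc}=0$.
\item[(b)] If $(b,c)$ is not an arc of $\gamma'$ and $\rho_{b,c}(\gamma')=\rho_{b,c}(\gamma)$, then $m_{bc}=1$.
\item[(c)] If $\gamma'$ is obtained by replacing nested arcs $(a,e),(b,c)$ by $(a,c),(b,e)$, then $m_{bc}=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P:V\to A\subseteq V$ be the projection along $B$. For $i\le j$, let $r_{i,j}$ be the rank of the induced map $F_i\to V/F_j$. On any orbit, $r_{i,j}$ is the number of arcs with left end at most $i$ and right end greater than $j$. So on $O_\gamma$, with $\rho=\rho_{b,c}(\gamma)$,
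\[
r_{b-1,c}=r_{b,c}=r_{b-1,c-1}=\rho\qquad\text{and}\qquad r_{b,c-1}=\rho+1 .
\]

Let $U\subseteq Y_\gamma$ be the open set where $r_{b-1,c}=\rho$. The ranks $r_{b,c}$ and $r_{b-1,c-1}$ are at least $r_{b-1,c}$, and they are at most $\rho$ on $Y_\gamma$. So they equal $\rho$ on $U$.

Let $W$ be the kernel of $F_b\to V/F_c$, which is a vector bundle on $U$. Since $r_{b,c}=r_{b-1,c}$, the map $W\to L_b$ is onto. Since $r_{b-1,c-1}=r_{b-1,c}$, the map $W\to L_c$ induced by $P$ vanishes on $W\cap F_{b-1}$. This defines a regular invariant section $g_{bc}$ of $\Hom(L_b,L_c)$ on $U$. It is nonzero exactly where $r_{b,c-1}=\rho+1$, that is, on the orbits whose clans have the arc $(b,c)$.

Now let $Y_{\gamma'}$ be a divisor in $Y_\gamma$. By normality, $Y_\gamma$ is smooth along $O_{\gamma'}$. Choose a point of $O_{\gamma'}$ and a basis $(e_i)$ as in the definition of this orbit. The point is fixed by the torus $S\subseteq\sK$ of diagonal matrices whose entries agree on each arc of $\gamma'$. Let $\chi_i$ be the character of $S$ on $L_i$, and let $\nu$ be its character on the normal line to $O_{\gamma'}$ in $Y_\gamma$.

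The leading term of $g_{bc}$ along $O_{\gamma'}$ is an invariant, and hence nowhere vanishing, section of the product of $\Hom(L_b,L_c)$ with the $m_{bc}$th power of the conormal bundle. Therefore
\begin{equation}\label{eq:weight}
\chi_c-\chi_b=m_{bc}\,\nu .
\end{equation}
This holds for every arc $(b,c)$ of $\gamma$. The left side is zero if $(b,c)$ is an arc of $\gamma'$, and is a primitive character otherwise. By Theorem~\ref{thm:known}(c), the clan $\gamma'$ is obtained by a single degeneration, so some arc of $\gamma$ is not an arc of $\gamma'$. Hence $\nu\ne0$. This proves (a), and shows that $m_{bc}=\pm1$ in every other case.

In case (b), we have $O_{\gamma'}\subseteq U$. So $g_{bc}$ is regular along $O_{\gamma'}$, and $m_{bc}=1$.

In case (c), part (b) applies to the arc $(a,e)$ and gives $\nu=\chi_e-\chi_a$. Since $\chi_e=\chi_b$ and $\chi_a=\chi_c$, equation \eqref{eq:weight} gives $m_{bc}=-1$.
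\end{proof}

\subsection{Transition}
Fix $k$ and $l$, and consider backstable clans whose words come from sets of these sizes. For $m\ge n$, we restrict such clans to $[1-m,k+l+m]$. They then index orbits for $\dim V/A=k+m$ and $\dim V/B=l+m$. Restriction preserves codimension, and it does not affect the degenerations of an arc contained in $[n]$.

\begin{proposition}\label{prop:transition}
Let $\delta$ be a backstable clan with a crossing, and let $a<b<c<e$ be as in the definition of $\delta^\circ$. Then $\delta^\circ$ and the children of $\delta$ are backstable clans, $\cd(\delta^\circ)=\cd(\delta)-1$, and
\begin{equation}\label{eq:transition}
[Y_\delta]=(x_c-x_b)\,[Y_{\delta^\circ}]+\sum_{\delta'\text{ a child of }\delta}[Y_{\delta'}] .
\end{equation}
\end{proposition}

\begin{proof}
Let $(i,j)$ be an arc of $\delta$ that encloses $[b,c]$. If $i>a$, then it crosses $(a,c)$ with an overlap longer than $[b,c]$. If $j<e$, then it crosses $(b,e)$ with a longer overlap. Both are impossible, so $(i,j)$ encloses $[a,e]$. Thus $(a,e)$ is the innermost arc of $\delta^\circ$ that encloses $[b,c]$.

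In any clan, replacing two nested arcs by the crossing arcs on the same points leaves the word unchanged. It raises the number of crossings by $1+2h$, where $h$ is the number of arcs nested between the two. Hence $\cd(\delta)=\cd(\delta^\circ)+1$. Applying (D5) to $(b,c)$ and any other enclosing arc raises the codimension of $\delta^\circ$ by at least $3$.

We check that $\delta^\circ$ is backstable. Suppose that $e>n$, and let $(i,j)$ be another arc with $j>n$. If $i<b$, then $(i,j)$ encloses $[b,c]$, and so it encloses $[a,e]$. If $i>b$, then $(i,j)$ is nested inside $(b,e)$ because $\delta$ is backstable, and so it is nested inside $(a,e)$. Thus no two arcs ending beyond $n$ cross in $\delta^\circ$. The argument for arcs starting at nonpositive positions is symmetric.

Now apply Proposition~\ref{prop:divisor} to the arc $(b,c)$ of $\delta^\circ$. By Theorem~\ref{thm:known}(c), the divisors $Y_{\gamma'}\subset Y_{\delta^\circ}$ in which this arc is lost come from its degenerations. They are therefore indexed by $\delta$ and its children. A child does not arise from an enclosing arc, so it has the same value of $\rho_{b,c}$ as $\delta^\circ$. Hence
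\[
\operatorname{div}(g_{bc})=\sum_{\delta'}Y_{\delta'}-Y_\delta .
\]
Since $c_1(\Hom(L_b,L_c))=x_b-x_c$, this proves \eqref{eq:transition}.

Finally, $Y_{\delta^\circ}$ is pulled back from the variety of partial flags $F_0\subset\dots\subset F_n$, by Theorem~\ref{thm:known}(b). So is $g_{bc}$, because $1\le b<c\le n$. The same is then true of each component of its divisor. Hence each child is fixed by $T_i$ for $i<0$ and for $i>n$. The degenerations that produce children change letters only in $[b,c]$, so the children are backstable.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The transition graph is acyclic.
\end{lemma}

\begin{proof}
The clan $\delta^\circ$ has fewer crossings than $\delta$. Degenerations (D1)--(D4) decrease the total length of the arcs in the restricted clan, and so they increase $\|I\|+\|J\|$. Since a child has the same codimension as $\delta$, a child of one of these types also has fewer crossings.

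A child of type (D5) has the same number of crossings as $\delta$. It replaces three arcs $(a,c),(b,e),(i,j)$, with $b<i<j<c$, by $(a,e),(b,j),(i,c)$. The arc $(a,e)$ is longer than each of the three old arcs. So the sum of $3^{\text{length}}$ over the arcs of the restricted clan strictly increases.
\end{proof}

\subsection{Stabilization}
The equivariant cohomology of the flag variety has relations that mix the Chern classes of $A$ and $B$. Backstabilization pushes these relations out of the degrees we need.

Take $m=n^2+n$. Let $y$ and $y'$ be the Chern roots of $(V/A)^\vee$ and $(V/B)^\vee$, and let $\Lambda$ be the ring of polynomials that are symmetric in $y$ and symmetric in $y'$. Consider the variety of partial flags $F_{1-m}\subset\dots\subset F_n$ in $V$. It is a tower of projective bundles. So its $\sK$-equivariant cohomology is the quotient of $\Lambda[x_{1-m},\dots,x_n]$ by relations of degree greater than $k+l+m-n\ge n^2$. This ring embeds in the cohomology of the complete flag variety.

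For a backstable clan $\gamma$, the variety $Y_\gamma$ is pulled back from this partial flag variety. Hence, if $\cd(\gamma)\le n^2$, then $[Y_\gamma]$ is represented by a unique homogeneous polynomial
\[
\Upsilon_\gamma(x;y,y')\in\Lambda[x_{1-m},\dots,x_n].
\]
These are stable versions of the polynomials of Wyser and Yong \cite{WY}. By uniqueness, Theorem~\ref{thm:known}(b) for $1\le i<n$ and equation \eqref{eq:transition} hold as identities among these polynomials.

From here on, Schubert polynomials are backstabilized by $m$. In particular, $\fS_I$ refers to the set $[1-m,0]\cup I$. Lemma~\ref{lem:dense}, applied in $V$, shows that $Y_{\gamma_{I,J}}$ is the fiber over $(A,B)$ of the variety $R$ associated to the two enlarged sets. Therefore
\begin{equation}\label{eq:noncrossing}
\Upsilon_{\gamma_{I,J}}(x;y,y')=\fS_I(x;y)\,\fS_J(x;y').
\end{equation}

\begin{corollary}\label{cor:expand}
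If $\delta$ is a backstable clan with $\cd(\delta)\le n^2$, then
\[
\Upsilon_\delta(t;y,y')=\sum_{I_0,J_0}\wt(\delta\to\gamma_{I_0,J_0})\;\fS_{I_0}(t;y)\,\fS_{J_0}(t;y').
\]
\end{corollary}

\begin{proof}
Set $x=t$ in \eqref{eq:transition} and iterate. Codimension never increases along an edge. There are finitely many backstable clans for the given $k$ and $l$, so the process ends by Lemma~\ref{lem:acyclic}. It ends at clans without crossings, to which \eqref{eq:noncrossing} applies.
\end{proof}

\section{Discussion and proof of \texorpdfstring{Theorem~\ref{thm:two}}{Theorem 1.2}}\label{sec:prooftwo}

We now compute one coefficient of \eqref{eq:noncrossing} in two ways. The Cauchy formula was used in a similar way, for one of the two factors, in \cite{CFXY}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Theorem~\ref{thm:one}, the invariant vanishes unless $d$ is admissible. In that case, it is the coefficient of $\sigma_w$ in $\sigma_{I^d/I_0}\cdot\sigma_{J^d/J_0}$. Denote this coefficient by $c(I_0,J_0)$, and allow $I_0$ and $J_0$ to vary.

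Let $\gamma=\gamma_{I^d,J^d}$. Its codimension is at most $n^2/2$, so \eqref{eq:noncrossing} applies. Expand both factors of $\Upsilon_\gamma$ by \eqref{eq:cauchy}. Any set below $[1-m,0]\cup I^d$ contains $[1-m,0]$, and likewise for $J^d$. Since backstabilization preserves structure constants, the coefficient of $\fS_w(x;t)$ in $\Upsilon_\gamma$ is
\begin{equation}\label{eq:first}
\sum_{I_0,J_0}c(I_0,J_0)\;\fS_{I_0}(t;y)\,\fS_{J_0}(t;y').
\end{equation}

By \eqref{eq:interp}, the same coefficient is $(\partial_w\Upsilon_\gamma)|_{x=t}$. By Theorem~\ref{thm:known}(b), this is zero unless every letter of a reduced expression for $w$ acts nontrivially. That happens exactly when $\cd(T_w\gamma)=\cd(\gamma)-\ell(w)$. The coefficient is then $\Upsilon_{T_w\gamma}(t;y,y')$, which by Corollary~\ref{cor:expand} equals
\begin{equation}\label{eq:second}
\sum_{I_0,J_0}\wt(T_w\gamma\to\gamma_{I_0,J_0})\;\fS_{I_0}(t;y)\,\fS_{J_0}(t;y').
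\end{equation}
The products $\fS_{I_0}(t;y)\fS_{J_0}(t;y')$ are linearly independent over $\ZZ[t]$. Comparing \eqref{eq:first} with \eqref{eq:second} completes the proof.
\end{proof}

In the examples, we list only those arcs that have an endpoint in $[n]$.

\begin{example}
Let $n=2$ and $u=v=21$, with $I=J=\{2\}$ and $I_0=J_0=\{1\}$. The clan $\gamma_{I,J}$ has arcs $(0,1),(2,3)$, and $\delta=T_1\gamma_{I,J}$ has arcs $(0,2),(1,3)$. The only path from $\delta$ to $\gamma_{I_0,J_0}$ is the edge to $\delta^\circ$, of weight $t_2-t_1$. The degree $d=(1)$ is also admissible, and it gives $\gamma_{I^d,J^d}=\gamma_{I_0,J_0}$. We recover $\sigma_{21}\star\sigma_{21}=(t_2-t_1)\sigma_{21}+q_1$.
\end{example}

\begin{example}\label{ex:two}
Let $u=132564$, $v=351264$, $w=461235$ and $d=(0,0,0,0,1)$. We take
\[
I=\{1,3,6\},\qquad J=\{3,4,6\},\qquad I_0=J_0=\{1,2,4\}.
\]
The word is \texttt{+)(-)(}. The degree $d$ is admissible and produces \texttt{+)(-()}. So $\gamma_{I^d,J^d}$ has arcs $(0,2),(3,7),(5,6)$ and codimension $9$. Applying $T_w=T_3T_2T_1T_5T_4T_3T_2$ gives the clan
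\[
\delta:\quad(0,6),(1,7),(2,4),(3,5),
\]
which has codimension $2=9-\ell(w)$.

The target $\gamma_{I_0,J_0}$ has arcs $(1,6),(2,3),(4,5)$. It also has codimension $2$, so only edges to children can be used. The longest overlap in $\delta$ is $[1,6]$. There are two children, both of type (D5):
\[
(1,4),(2,6),(3,5)\qquad\text{and}\qquad(1,5),(2,4),(3,6).
\]
Each of these has three children, all without crossings. In each case, two come from (D1), and the third comes from (D4) and is the target. Hence $N_{u,v}^{w,d}=2$.
\end{example}

For inverse Grassmannian permutations, the transition graph is not needed at $t=0$. The following corollary is the quantum version of \cite[Theorem~1.1]{PW}. The clan $\gamma_{[k],[l]}$ is called a rainbow clan there.

\begin{corollary}\label{cor:inverse}
Let $|I|=k$ and $|J|=l$, and set $t=0$. Then $\sigma_{u_I}\star\sigma_{u_J}$ is multiplicity-free. The term $q^d\sigma_w$ appears if and only if $d$ is admissible for $(I,J)$,
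\[
\ell(w)=\|I\|+\|J\|-2|d|,\qquad\text{and}\qquad T_w\gamma_{I^d,J^d}=\gamma_{[k],[l]} .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:two} with $I_0=[k]$ and $J_0=[l]$. The target is the unique backstable clan of codimension $0$ for these $k$ and $l$. Edges of weight $1$ preserve codimension, so at $t=0$ only the empty path contributes. Finally, $\cd(\gamma_{I^d,J^d})=\|I\|+\|J\|-2|d|$ by \eqref{eq:norm}.
\end{proof}

Schubert classes of a partial flag variety are indexed by minimal length coset representatives in $S_n$.

\begin{corollary}\label{cor:partial}
On every partial flag variety of $\GL_n$, Theorem~\ref{thm:two} gives a positive rule for the equivariant quantum product of two classes with $321$-avoiding representatives. This includes any two classes pulled back from Grassmannians, and so all products in a Grassmannian.
\end{corollary}

\begin{proof}
Peterson's comparison formula identifies each structure constant for such $u$ and $v$ with a single invariant $N_{u,v}^{w',d'}$ of $\Flags_n$, where $w'$ and $d'$ are given explicitly. See \cite{Woo} for the nonequivariant formula and \cite{HL} for the equivariant one. Grassmannian permutations avoid $321$.
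\end{proof}

Last, let $o=23\cdots n1$ be the long cycle. Left multiplication by $o$ adds $1$ modulo $n$ to every entry of a permutation. For $u\in S_n$, let $\lambda(u)\in\ZZ^{n-1}$ have $i$th entry $1$ if $i\ge u^{-1}(n)$ and $0$ otherwise. For $a\ge0$, put $\lambda_a(u)=\sum_{j=0}^{a-1}\lambda(o^ju)$.

\begin{corollary}\label{cor:shift}
Set $t=0$. If $u$ and $v$ avoid $321$ and $a,b\ge0$, then
\[
\sigma_{o^au}\star\sigma_{o^bv}=\sum_{w,d}N_{u,v}^{w,d}\;q^{\,d+\lambda_{a+b}(w)-\lambda_a(u)-\lambda_b(v)}\,\sigma_{o^{a+b}w},
\]
with coefficients given by Theorem~\ref{thm:two}.
\end{corollary}

\begin{proof}
Postnikov \cite{Pos01} showed that $\sigma_o\star\sigma_z=q^{\lambda(z)}\sigma_{oz}$ for all $z\in S_n$. Multiply $\sigma_u\star\sigma_v$ by the $(a+b)$th quantum power of $\sigma_o$, and apply this identity to both sides.
\end{proof}

The permutations $o^au$ and $o^bv$ may contain $321$. Taking the constant term in $q$ therefore gives a positive rule for classical products outside the $321$-avoiding class, and that rule uses Theorem~\ref{thm:two} in positive degrees.

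\end{document}
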